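\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{result}{Result}

\begin{document}

\title{Conformally coupled tachyonic dark energy without uncoupled dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a tachyon field that is conformally coupled to all of the dark matter. The accelerated scaling solution of this model is known to be linearly stable, but an uncoupled species has been thought necessary at early times, in line with a no-go result for scaling cosmologies. We find that the singular boundary of the phase space hides a hyperbolic saddle with $\Omega_\phi=0$, whose unstable orbit ends at the scaling solution. An open set of solutions therefore has a radiation era and an arbitrarily long standard matter era before reaching the accelerated attractor. During this matter era, linear perturbations grow at the standard rate on all sub-Hubble scales. We also prove that the attractor is global, for a class of causal k-essence models with any number of dust species and asymptotically constant slopes. In this class a matter point can precede accelerated scaling for any admissible values of their cosmological parameters. This answers a challenge posed by Amendola, Quartin, Tsujikawa and Waga and gives counterexamples to a conjecture of Gomes and Amendola. The fifth force remains strong at the attractor.
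\end{abstract}

\maketitle

\section{Introduction}

Dark energy (DE) and matter have comparable densities today, although they dilute at different rates in the $\Lambda$CDM model. An interaction in the dark sector can ease this coincidence problem by producing an accelerated scaling solution, on which the ratio of the densities is constant \cite{A00}. For a scalar $\psi$ with kinetic term $X$ and constant coupling $Q$, scaling solutions require a Lagrangian of the form $Xg(Xe^{\lambda\psi})$ \cite{PT}. The tachyon with an inverse square potential belongs to this family \cite{GNST}.

Teixeira, Nunes and Nunes \cite{TNN} derived the coupled tachyon model from a conformal transformation and showed that its scaling point (S) is linearly stable whenever it exists. They also described orbits passing near the singular points (A$_\pm$), where they located a saddle sector numerically. However, they found oscillations around (S) and expected large early DE or unstable perturbations. They concluded that an uncoupled matter species must dominate at early times.

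This difficulty is an instance of an older one. A scaling cosmology needs a matter dominated saddle point as well as an accelerated scaling attractor. Amendola, Quartin, Tsujikawa and Waga \cite{AQTW} showed that the two cannot be joined when $g$ is a polynomial in positive and negative powers. They asked whether any $g$ can succeed, and left a fractional power as a possible exception. Gomes and Amendola extended the negative result to cubic Horndeski models \cite{GA1} and conjectured that it holds for the full Horndeski scaling Lagrangian \cite{GA2}. Later models follow the matter point with a field dominated attractor instead \cite{FKNT,AT}. Other proposals use a baryon dominated era \cite{TVA}, a coupling that grows with the field \cite{ATV}, or a coupling to inhomogeneities \cite{Marra}. Accelerated scaling points have also been found for coupled Dirac-Born-Infeld (DBI) fields \cite{PMM} and kinetically coupled tachyons \cite{PRT}.

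In this work we show that the required sequence occurs with one field and a constant conformal coupling, and that it already occurs in the model of Ref.~\cite{TNN}. The mechanism is kinetic screening, which is well known in other settings \cite{BBD,BK,BV}. Here it makes the coupling ineffective during the matter era while leaving it strong on the scaling solution.

We also replace linear stability by global convergence. Reference~\cite{AQTW} calls the scaling point a global attractor because it is the only stable fixed point, but this does not exclude cycles or unbounded orbits. Alho, Lim and Uggla \cite{ALU} closed that gap for an uncoupled canonical field. We follow them in using a Dulac function and a centre manifold.

Sections~\ref{sec:mod} and \ref{sec:bac} set up the model. Section~\ref{sec:dyn} contains the fixed points and the global analysis. In Sec.~\ref{sec:res} we derive the matter era, the general solution of the challenge and the growth of perturbations. Our conclusions are in Sec.~\ref{sec:conc}.

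\section{The Model}\label{sec:mod}

In units with $8\pi G=1$, we take
\begin{equation}
S=\int\!\sqrt{-g}\Big[\frac R2+V(\phi)P(x)\Big]+\sum_iS_i[C_i(\phi)g_{\mu\nu}]+S_r ,
\end{equation}
where $x^2=-\partial_\mu\phi\,\partial^\mu\phi$, the $S_i$ describe finitely many dust species and $S_r$ describes radiation. Baryons are included by setting one $C_i$ to a constant.

We call $P$ \emph{admissible} if it is smooth and even on $(-x_*,x_*)$, with $x_*\le\infty$, if $P_{,x}\to\infty$ as $x\to x_*$, and if
\begin{equation}
P(0)<0,\qquad P_{,xx}>0,\qquad c_s^2\equiv\frac{P_{,x}}{xP_{,xx}}\le1 .
\end{equation}
The field then has positive energy, no ghost or gradient instability, and a causal sound speed. Our main examples are
\begin{equation}
P=-b-\sqrt{1-x^2},\qquad b>-1. \label{dbi}
\end{equation}
The tachyon is the case $b=0$, and $b\ne0$ is a DBI field with an additional potential.

Define
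\begin{equation}
\pi=P_{,x},\qquad E(\pi)=x\pi-P,\qquad Z=\pi/x,
\end{equation}
so that $\rho_\phi=VE$ and $p_\phi=VP$. The function $E$ is even and defined on the whole line, with $E\ge E(0)>0$, $E_{,\pi}=x$ and $E_{,\pi\pi}=c_s^2/Z$. For $x>0$,
\begin{equation}
\frac{d\ln Z}{d\ln x}=c_s^{-2}-1\ge0. \label{Z}
\end{equation}
Hence $Z$ has a limit $Z_\infty\le\infty$ as $x\to x_*$. For Eq.~\eqref{dbi}, $Z=\sqrt{1+\pi^2}$ and $Z_\infty=\infty$.

The difference $E-P$ is positive at $x=0$, and its $x$ derivative is $xP_{,xx}-P_{,x}\ge0$ for $x>0$. It is thus always positive, with three consequences:
\begin{itemize}
\item $-1\le w_\phi<1$, where $w_\phi=P/E$.
\item $P/x^2$ increases strictly from $-\infty$ on $(0,x_*)$.
\item $E/\pi^2$ decreases strictly from $\infty$ to $1/(2Z_\infty)$ on $(0,\infty)$.
\end{itemize}

With $d\psi=\sqrt V\,d\phi$, the slopes used in Ref.~\cite{TNN} are
\begin{equation}
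\lambda=-\frac{d\ln V}{d\psi},\qquad \sigma_i=-\frac{d\ln C_i}{d\psi}.
\end{equation}
We assume that $\psi$ ranges over the real line, and that the slopes are smooth, bounded and convergent as $\psi\to+\infty$. We also assume
\begin{equation}
\inf\lambda>0,\qquad \sup\lambda^2<6Z_\infty. \label{hyp}
\end{equation}
The last condition is automatic for Eq.~\eqref{dbi}.

Constant slopes give $V\propto\phi^{-2}$ and $C\propto\phi^{-2\sigma/\lambda}$, as in Ref.~\cite{TNN}. In terms of $\psi$ this is the Lagrangian $p=Xg(Xe^{\lambda\psi})$, with $p_{,X}=Z$ and $Q=-\sigma/2$.

\section{Background Cosmology}\label{sec:bac}

On an expanding, spatially flat FLRW background, $x=\dot\phi$, $\rho_i\propto a^{-3}C_i^{1/2}$ and $\rho_r\propto a^{-4}$. We introduce
\begin{equation}
h=\frac H{\sqrt V},\quad m_i=\frac{\rho_i}V,\quad m_r=\frac{\rho_r}V,\quad s=\frac xh=\psi',
\end{equation}
where a prime is a derivative with respect to $N=\ln a$. The Friedmann and field equations become
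\begin{align}
3h^2&=E+\textstyle\sum_im_i+m_r,\label{fr}\\
\pi'&=\big(\lambda E+\tfrac12\textstyle\sum_i\sigma_im_i\big)/h-3\pi,\label{pi}\\
m_i'&=m_i\big[(\lambda-\sigma_i/2)s-3\big],\\
m_r'&=m_r(\lambda s-4).
\end{align}
They imply
\begin{equation}
\frac{h'}h=\frac{\lambda s}2-\frac32(1+w_{\rm eff}),\quad w_{\rm eff}=\frac{P+m_r/3}{3h^2}. \label{h}
\end{equation}

For the early Universe we use $y=1/(\sqrt3h)$, as in Ref.~\cite{TNN}, but we replace $x$ by $u=\pi/h$. Then
\begin{equation}
\Omega_\phi=y^2E\Big(\frac u{\sqrt3y}\Big),\quad s=\frac uZ,\quad (1+w_\phi)\Omega_\phi=\frac{us}3. \label{om}
\end{equation}
Equations~\eqref{pi} and \eqref{h} give
\begin{align}
u'={}&\tfrac32(1-w_\phi)\Omega_\phi(\lambda-u)\nonumber\\
&+\tfrac32\textstyle\sum_i\Omega_i(\sigma_i-u)-\Omega_ru,\label{u}\\
y'={}&\tfrac12y\big[3(1+w_{\rm eff})-\lambda s\big].\label{y}
\end{align}
Thus $u$ relaxes towards a weighted average of $\lambda$, the $\sigma_i$ and $0$, with non-negative weights. If $A$ bounds $\lambda$ and every $|\sigma_i|$, then \emph{the region $|u|\le A$ is forward invariant}.

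\section{Dynamical System}\label{sec:dyn}

\subsection{Phase space and invariant sets}\label{sec:ps}

We first show that every solution is bounded in the future and that $\psi\to+\infty$.

Equation~\eqref{fr} gives $3h^2\ge E(0)$. Since $E$ is the Legendre transform of $P$, we have $\lambda hx-P\le E(\lambda h)$. Equation~\eqref{h} then gives
\begin{equation}
2hh'\le E(h\sup\lambda)-3h^2 ,
\end{equation}
which is negative for large $h$ by Eq.~\eqref{hyp}. So $h$, $\pi$, $m_i$, $m_r$ and $s$ are bounded, and the solution exists for all later $N$.

The rate $H$ does not increase. If its limit were positive, $V=H^2/h^2$ would stay between positive constants and $\psi$ would be bounded. All of the $m_i$ and $m_r$ would then tend to zero. By Eq.~\eqref{pi}, $\pi$ and hence $\psi'$ would eventually exceed a positive constant, which is a contradiction. Therefore $H\to0$, $V\to0$ and $\psi\to+\infty$.

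For constant slopes, one dust species and no radiation, the system is planar:
\begin{equation}
\pi'=3\lambda h-\frac{\beta m}h-3\pi,\qquad m'=m(\beta s-3), \label{pl}
\end{equation}
with $3h^2=E+m$ and $\beta\equiv\lambda-\sigma/2$. We study it for $\sigma<0$.

\subsection{Fixed points}

The fixed points are listed in Table~\ref{tab}. The values at (D) and (S) agree with Refs.~\cite{GNST,AQTW}, but we also need their existence and uniqueness.

\begin{table*}[t]
\caption{Fixed points for constant slopes, $\sigma<0$ and one dust species. Here $\beta=\lambda-\sigma/2$, $\Omega_e=\sigma^2/(6Z_\infty)$ and $\sigma_*=2\lambda-6Z_D/\lambda$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Name&$u$&$s$&$\Omega_\phi$&$w_{\rm eff}$&Existence&Stability\\ \hline
(M)&$\sigma$&$\sigma/Z_\infty$&$\Omega_e$&$\Omega_e$&$\Omega_e<1$&Saddle (Sec.~\ref{sec:M})\\
(D)&$\lambda$&$\lambda/Z_D$&$1$&$\lambda^2/(3Z_D)-1$&Always&Stable for $\sigma\ge\sigma_*$\\
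(S)&$3Z_S/\beta$&$3/\beta$&$3Z_S/\beta^2-\sigma/(2\beta)$&$\sigma/(2\beta)$&$\sigma<\sigma_*$&Stable
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{itemize}
\item \emph{Field dominated point} (D). On the line $m=0$ we have $\pi'=3(\lambda h-\pi)$. This vanishes only at the unique $\pi_D>0$ with $E/\pi^2=3/\lambda^2$, and (D) attracts the whole line. Its eigenvalues are $-\frac32(1-w_D)<0$ and $\beta s_D-3$. The second is positive exactly when
\begin{equation}
\sigma<\sigma_*\equiv2\lambda-6Z_D/\lambda .
\end{equation}
For the tachyon, $6Z_D=\lambda^2+\sqrt{\lambda^4+36}$, so $\sigma_*$ is the negative threshold $\widetilde\lambda$ of Ref.~\cite{TNN}.

\item \emph{Scaling point} (S). A point with $m>0$ is fixed if and only if $s=s_S\equiv3/\beta$ and $h'=0$. The condition $h'=0$, which also holds at (D), gives
\begin{equation}
\frac P{x^2}=\frac{\lambda s-3}{s^2},\qquad m=x^2\Big(\frac\lambda s-Z\Big). \label{fp}
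\end{equation}
The function $(\lambda s-3)/s^2$ increases on $(0,6/\lambda)$. This interval contains $s_S$, and also $s_D=3(1+w_D)/\lambda$. If $s_S<s_D$, there is therefore a unique root $x_S$, and $x_S<x_D$. Then $Z_S\le Z_D=\lambda/s_D<\lambda/s_S$, so $m>0$. If $s_S\ge s_D$, any root has $x_S\ge x_D$ and $m\le0$. Hence (S) exists exactly when $\sigma<\sigma_*$, and it is unique. It is a sink (Appendix~\ref{app:lin}).
\end{itemize}

Writing $w_S$ and $\Omega_S$ for $w_{\rm eff}$ and $\Omega_\phi$ at (S), we have
\begin{equation}
\sigma=2w_S\beta,\quad\lambda=(1+w_S)\beta,\quad 3Z_S=(\Omega_S+w_S)\beta^2. \label{S}
\end{equation}
The expansion accelerates for $\sigma<-\lambda$. (Table II of Ref.~\cite{TNN} has the same condition, but prints $w_S$ with the opposite sign.)

\subsection{Global attractor}

We now restore radiation, several species and variable slopes. In this subsection $\lambda$ denotes the limit of the potential slope. The symbol $\sigma$ denotes the smallest limit of the $\sigma_i$ among the species present, and $m$ is the sum of the $m_i$ that attain it.

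\begin{result}\label{r1}
Let $P$ be admissible and $\sigma<0$. Every expanding solution converges to \emph{(S)} if $\sigma<\sigma_*$, and to \emph{(D)} otherwise. The density parameters of radiation and of the species not included in $m$ tend to zero. For the tachyon, the same conclusions hold for every real $\sigma$.
\end{result}

\emph{Reduction to the plane.} Let species $i$ be included in $m$ and species $j$ not. Up to constants,
\begin{align}
\ln(m_j/m_i)&=-\tfrac12\textstyle\int(\sigma_j-\sigma_i)\,d\psi,\nonumber\\
\ln(m_r/m_i)&=-N+\tfrac12\textstyle\int\sigma_i\,d\psi .
\end{align}
Both tend to $-\infty$, because $\psi\to+\infty$. Thus $\pi'$ and $m'/m$ are given by Eq.~\eqref{pl} up to errors that tend to zero. The limit set of a bounded solution of such an asymptotically autonomous system is non-empty, compact and invariant under the limiting flow \cite{Markus}.

\emph{No periodic orbits.} Use coordinates $(\pi,q)$ with $q=\ln m$, in which $h_{,\pi}=s/6$ and $h_{,q}=m/(6h)$. For Eq.~\eqref{pl},
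\begin{equation}
\partial_\pi\pi'=\frac{\lambda s}2+\frac{\beta sm}{6h^2}-3,\qquad\partial_qq'=-\frac{\beta sm}{6h^2}.
\end{equation}
With $\alpha=\lambda/(2\beta)<1/2$, it follows that
\begin{equation}
\partial_\pi(m^{-\alpha}\pi')+\partial_q(m^{-\alpha}q')=-3(1-\alpha)m^{-\alpha}<0 .
\end{equation}
Dulac's criterion excludes periodic orbits in $m>0$, and there are none on $m=0$. By the Poincar\'e-Bendixson theorem \cite{Perko}, the limit set of every planar orbit contains a fixed point.

\emph{Case $\sigma<\sigma_*$.} Consider $L=\ln m-\frac B2(\pi-\pi_D)^2$, for which
\begin{equation}
L'=\beta s-3-B(\pi-\pi_D)\pi'+o(1).
\end{equation}
On $m=0$, the term $-(\pi-\pi_D)\pi'$ is positive except at (D), where $\beta s-3>0$. For large $B$ the sum is therefore strictly positive on the compact range of $\pi$ covered by the solution. By continuity, $L'$ exceeds a positive constant whenever $m$ is small and $N$ is large. Since $L-\ln m$ is bounded, $\liminf m>0$.

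This argument applies to the full system and to the planar one. The limit set of a planar orbit with $m>0$ must then contain the sink (S), so the basin of (S) is all of $m>0$. A sink attracts compact subsets of its basin uniformly. Hence the only non-empty compact invariant set in $m>0$ is (S), and this is the limit set of the full solution.

\emph{Case $\sigma_*\le\sigma<0$.} Now (D) is the only fixed point. It is asymptotically stable in $m\ge0$, including at $\sigma=\sigma_*$ (Appendix~\ref{app:bif}). Its basin is therefore the closed half-plane, and the same argument applies.

\emph{Tachyon with $\sigma\ge0$.} Along a bounded solution, $P/h^2\le-\eta$ for some $\eta>0$. Then $\Omega_r'=\Omega_r(\Omega_r-1+P/h^2)\le-\eta\Omega_r$, and eventually $w_{\rm eff}\le-\eta/6$. Up to a constant,
\begin{equation}
\ln\Omega_i=3\textstyle\int w_{\rm eff}\,dN-\tfrac12\int\sigma_i\,d\psi .
\end{equation}
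The last term is at most $o(N)$, since $\psi'$ is bounded. All of the $\Omega_i$ tend to zero, so the limit set lies on $m=0$ and equals (D). This completes the proof.

\subsection{Dynamics of (M)}\label{sec:M}

We return to constant slopes and one dust species, and examine the boundary $y=0$. For Eq.~\eqref{dbi}, with $\ell=\sqrt{y^2+u^2/3}$,
\begin{equation}
\Omega_\phi=by^2+y\ell,\quad w_\phi\Omega_\phi=-by^2-\frac{y^3}\ell,\quad s=\frac{uy}\ell. \label{tach}
\end{equation}
These functions are analytic at $y=0$ for $u\neq0$. The same holds if $Z$ is constant for large $x$, since then $E=\text{const}+\pi^2/(2Z_\infty)$ for large $|\pi|$.

In either case, on $y=0$ we have $\Omega_\phi=w_\phi\Omega_\phi=u^2/(6Z_\infty)$ and
\begin{equation}
u'=\tfrac32\Omega_m(\sigma-u)-\Omega_ru .
\end{equation}
There is a matter point (M) at $(u,y,\Omega_r)=(\sigma,0,0)$, with DE fraction $\Omega_e=\sigma^2/(6Z_\infty)$. The planes $y=0$ and $\Omega_r=0$ are invariant, so the Jacobian is triangular. Its eigenvalues are
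\begin{equation}
-\tfrac32(1-\Omega_e),\quad\tfrac32(1+\Omega_e)-\frac{\lambda\sigma}{2Z_\infty},\quad3\Omega_e-1. \label{eig}
\end{equation}
For $\Omega_e<1/3$, the point is a hyperbolic saddle whose only unstable direction is transverse to $y=0$. By Result~\ref{r1}, \emph{its unstable orbit in $y>0$ ends at} (S) whenever (S) exists.

For finite $Z_\infty$, (M) is the usual $\phi$-matter dominated point \cite{A00,AQTW}. For the tachyon it has $\Omega_\phi=w_{\rm eff}=0$ and eigenvalues $(-\frac32,\frac32,-1)$, \emph{however large the coupling}. It cannot be resolved in the variables $(x,y)$, because $x=u/\sqrt{u^2+3y^2}$ sends the whole half-line $y=0$, $u<0$ to the singular point (A$_-$).

\section{Results and Cosmological Analysis}\label{sec:res}

\subsection{The matter era of the tachyon}

The following bounds allow for baryons, radiation and variable slopes. Let $A\ge1$ bound $\lambda$ and every $|\sigma_i|$. Bars denote the standard universe of radiation and uncoupled dust with the same initial fluid densities. Its dust density at equality is $\bar\rho_{\rm eq}$.

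\begin{result}\label{r2}
Take the tachyon, fix $0<\epsilon\le1/3$, and start with $|u|\le A$ and $Ay<\epsilon$. Then $Ay$ increases to $\epsilon$ at some $a=a_1$, and until that time
\begin{equation}
\Omega_\phi\le\tfrac23Ay,\quad\Big|\ln\frac{\rho_i}{\bar\rho_i}\Big|\le\tfrac{\sqrt3}2Ay,\quad\Big|\ln\frac H{\bar H}\Big|\le Ay. \label{bd}
\end{equation}
If $V_{\rm in}$ is the initial value of the potential, then
\begin{equation}
\Big(\frac{a_1}{a_{\rm eq}}\Big)^3\ge\frac{\epsilon^2\bar\rho_{\rm eq}}{3A^2V_{\rm in}}. \label{dur}
\end{equation}
\end{result}

To prove this, recall that $|u|\le A$ is preserved. While $Ay\le\epsilon$, Eq.~\eqref{tach} gives $|s|\le\sqrt3y$, $w_{\rm eff}\ge-y^2$ and $\ell\le2A/3$. The last inequality is the first bound in Eq.~\eqref{bd}. Equation~\eqref{y} gives
\begin{equation}
y'/y\ge\tfrac32(1-y^2)-\tfrac{\sqrt3}2Ay\ge\tfrac43-\tfrac{\sqrt3}6>1 .
\end{equation}
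Hence $a_1$ is finite, $\int y\,dN\le y$ and $|\psi-\psi_{\rm in}|\le\sqrt3y$. This gives the second bound, and also $|\ln(V/V_{\rm in})|\le\sqrt3Ay$.

The third bound follows from $3H^2=(\rho_r+\sum_i\rho_i)/(1-\Omega_\phi)$ and $-\ln(1-\Omega_\phi)\le\frac67Ay$. Finally, at $a_1$,
\begin{equation}
\frac{\epsilon^2}{A^2}=\frac V{3H^2}\le\frac{e^{3\sqrt3\epsilon/2}\,V_{\rm in}}{\sum_i\bar\rho_i}<\frac{3V_{\rm in}}{\sum_i\bar\rho_i},
\end{equation}
which is Eq.~\eqref{dur}.

The hypotheses hold for any fixed initial velocity $|\dot\phi|<1$, provided that $V_{\rm in}/H_{\rm in}^2$ is small enough. Together, Results~\ref{r1} and \ref{r2} give the sequence
\begin{equation*}
\text{radiation}\longrightarrow\text{standard matter era}\longrightarrow\text{(S)}
\end{equation*}
for an open set of solutions, with all of the dark matter coupled. For example, Eq.~\eqref{S} with $Z_S^{-2}=c_s^2=-w_S/\Omega_S$ shows that $\lambda\simeq2.28$ and $\sigma=-3\lambda$ give $\Omega_S=0.7$ and $w_S=-0.6$.

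\subsection{Two scaling regimes}

We now take constant slopes and one dust species, as in Ref.~\cite{AQTW}. Equation~\eqref{S} gives $\sigma^2/(6Z_S)=2w_S^2/(\Omega_S+w_S)$. Integrating Eq.~\eqref{Z}, we obtain an exact relation between the two regimes,
\begin{equation}
\Omega_e=\frac{2w_S^2}{\Omega_S+w_S}\exp\Big[-\!\int_{x_S}^{x_*}\!\big(c_s^{-2}-1\big)\frac{dx}x\Big]. \label{sum}
\end{equation}
If $w_S<-1/3$, the prefactor exceeds $2w_S^2/(1+w_S)>1/3$. For a canonical field, with $c_s=1$, the matter point is therefore absent or unstable to radiation. A subluminal sound speed removes this obstruction entirely.

\begin{result}\label{r3}
Choose any numbers with
\begin{gather*}
-1<w_S<-\tfrac13,\qquad-w_S<\Omega_S<1,\\
0<c_S<1,\qquad0\le\Omega_e<\tfrac13 .
\end{gather*}
There are an admissible $P$ and constants $\lambda,\sigma$ with the following properties.

\emph{(i)} The point \emph{(M)} is a hyperbolic saddle with DE fraction $\Omega_e$, and it is stable against radiation.

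\emph{(ii)} The point \emph{(S)} has the values $w_S$, $\Omega_S$ and $c_s=c_S$. It attracts every solution containing dust, including the unstable orbit of \emph{(M)}.

\emph{(iii)} For any $\epsilon>0$, an open set of solutions first passes through a radiation era and a matter era of at least any prescribed length, with $\Omega_\phi\le\Omega_e+\epsilon$ throughout both.
\end{result}

The ranges of $\Omega_S$ and $\Omega_e$ cannot be enlarged. Indeed, $Z_S>0$ requires $\Omega_S>-w_S$, and the last eigenvalue in Eq.~\eqref{eig} is negative only for $\Omega_e<1/3$.

We construct the models explicitly. If $\Omega_e=0$, take Eq.~\eqref{dbi} and $x_S=\sqrt{1-c_S^2}$. If $\Omega_e>0$, set $x_S=1$ and choose a smooth $\chi\ge0$, with compact support in $(0,\infty)$, such that $\chi(1)=c_S^{-2}-1$ and
\begin{equation}
\int_1^\infty\chi\,\frac{dx}x=\ln\frac{2w_S^2}{(\Omega_S+w_S)\Omega_e}.
\end{equation}
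This is possible because the right-hand side is positive. Then define
\begin{equation}
Z(x)=\exp\int_0^{|x|}\chi(\xi)\frac{d\xi}\xi,\qquad P_{,x}=xZ,
\end{equation}
so that $c_s^2=1/(1+\chi)$.

In both cases, determine $\beta>0$, $\lambda$ and $\sigma$ from Eq.~\eqref{S}, and fix the additive constant in $P$ by $P(x_S)=\beta\sigma x_S^2/6$. This value is negative, so $P(0)<0$ and $P$ is admissible. Equation~\eqref{fp} now holds at $s=3/\beta$, with $m>0$ because $\Omega_S<1$. Equation~\eqref{sum} returns the chosen $\Omega_e$, and $\lambda^2<\sigma^2<6Z_\infty$. Statements (i) and (ii) follow from Sec.~\ref{sec:M} and Result~\ref{r1}.

For (iii), start in the radiation era with $|u|<A\equiv|\sigma|$. As $y\to0$, Eq.~\eqref{om} gives, uniformly for $|u|\le A$,
\begin{equation}
\Omega_\phi\le\Omega_e+o(1),\qquad|\sigma s|/2\le3\Omega_e+o(1).
\end{equation}
Below a fixed value of $y$ we thus have $\Omega_\phi\le\Omega_e+\epsilon$ and
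\begin{equation}
[\ln(\rho_r/\rho_m)]'=-1+\sigma s/2\le-(1-3\Omega_e)/2<0 .
\end{equation}
Moreover, $y'/y\le3+\lambda A/[2Z(0)]$. A sufficiently small initial $y$ keeps the solution in this regime for as many $e$-folds as required, which proves (iii).

Result~\ref{r3} answers the question of Ref.~\cite{AQTW} within the original class of Lagrangians and couplings. It does not conflict with their polynomial result. Our functions $g$ are not of that form, and our field equation is regular at $x=0$, which the orbit has to cross. Since k-essence is a Horndeski theory, these models are also counterexamples to the conjecture of Ref.~\cite{GA2}, when its free functions are unrestricted.

The oscillations around (S) can be removed as well. By Appendix~\ref{app:lin}, (S) is a node when
\begin{equation}
c_S^2<\frac{(1-w_S)^2(\Omega_S+w_S)}{8(1-\Omega_S)(\Omega_S-w_S)} .
\end{equation}
An example is Eq.~\eqref{dbi} with $b=89/4$, $\lambda^2=96/5$ and $\sigma=-3\lambda$. It has $\Omega_e=0$, $\Omega_S=0.7$, $w_S=-0.6$ and $c_S=1/4$, with real eigenvalues close to $-0.61$ and $-1.79$.

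\subsection{Growth during the matter era}

The sound speed of the tachyon vanishes at (M), so we avoid the quasi-static approximation. Take Eq.~\eqref{dbi} with constant slopes, $\sigma<0$, one dust species and no radiation. Let the background be the unstable orbit of (M).

We work in Newtonian gauge with potential $\Phi$, and write $\kappa=k/(aH)$. The dust has number density contrast $\delta$ and covariant spatial velocity $-\partial_jv/H$. The field is described by $\delta\psi=sT$ and by the fractional perturbation $\nu$ of $\sqrt V\pi$. Set
\begin{equation}
d=\frac{\delta-3\Phi}{\kappa^2},\quad f=\frac{\nu-3\Phi}{\kappa^2},\quad\mathbf Y=(\Phi,v,d).
\end{equation}
In an Einstein-de Sitter universe, $\mathbf Y'=\mathcal A\mathbf Y$, where
\begin{equation}
\mathcal A\mathbf Y=\big(-\Phi+\tfrac32v,\ \Phi-\tfrac32v,\ -v-d\big).
\end{equation}

\begin{result}\label{r4}
There are constants $y_0,K>0$, depending only on $\lambda$, $\sigma$ and $b$, with the following property. If $\kappa\ge1$ at $N_0$, then at all later times with $y\le y_0$,
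\begin{equation}
\big|\mathbf Y(N)-e^{(N-N_0)\mathcal A}\mathbf Y(N_0)\big|\le K\,y(N)\,I_0, \label{gr}
\end{equation}
where $I_0$ is the value of $|\mathbf Y|+|T|+c_s\kappa|f|$ at $N_0$.
\end{result}

In particular, the growing mode has constant $\Phi$ and, well inside the Hubble radius, $\delta\propto a$, up to errors of order $y$. The estimate is uniform in $k$ and in the length of the era.

On this orbit $u=\sigma+O(y)$ is a smooth function of $y$, and $y'/y=\frac32+O(y)$. Also $(\ln\kappa^2)'=1+O(y)$, so $\kappa$ stays above one. Below, $O(y)$ denotes a coefficient that is bounded, together with its $N$ derivative, by a $k$-independent multiple of $y$. With $\omega=c_s\kappa$, the exact equations of Appendix~\ref{app:per} become
\begin{align}
\mathbf Y'&=\mathcal A\mathbf Y+O(y)\mathbf Y+O(y)T,\label{Y}\\
T'&=[1+O(y)]\Phi-[\tfrac32+O(y)]T+\omega^2f,\\
f'&=-\gamma T+F-[\tfrac52+O(y)]f,
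\end{align}
where $\gamma=1+O(y)$ and
\begin{equation}
F=[\tfrac32+O(y)]\,d+[\tfrac32+O(y)]\,\Phi/\kappa^2 .
\end{equation}

Let $\widetilde T=\gamma T-F$. Using Eq.~\eqref{Y} to differentiate $F$, we find
\begin{align}
\widetilde T'&=\gamma\omega^2f-[\tfrac32+O(y)]\widetilde T+\mathcal R,\nonumber\\
f'&=-\widetilde T-[\tfrac52+O(y)]f,
\end{align}
with $|\mathcal R|\le K_1|\mathbf Y|$. Since $c_s^2=y^2/\ell^2$, we have $(\ln\gamma\omega^2)'=4+O(y)$. The energy $\mathcal E^2=\widetilde T^2+\gamma\omega^2f^2$ therefore obeys
\begin{equation}
\mathcal E\mathcal E'=-[\tfrac32+O(y)]\widetilde T^2-[\tfrac12+O(y)]\gamma\omega^2f^2+\widetilde T\mathcal R .
\end{equation}
For small $y_0$ this gives $\mathcal E'\le-\mathcal E/4+K_1|\mathbf Y|$. Hence $\sup\mathcal E\le\mathcal E(N_0)+4K_1\sup|\mathbf Y|$, with suprema over $[N_0,N]$.

The eigenvalues of $\mathcal A$ are $0$, $-1$ and $-5/2$, so $e^{N\mathcal A}$ is bounded for $N\ge0$. Let $\mathcal B=\sup(|\mathbf Y|+\mathcal E)$, which also controls $|T|$. Because $\int y\,dN\le y$, Duhamel's formula for Eq.~\eqref{Y} bounds the left-hand side of Eq.~\eqref{gr} by $K_2y\mathcal B$. Combining the two estimates gives $\mathcal B\le K_3(I_0+y\mathcal B)$. For $y_0\le1/(2K_3)$ we obtain $\mathcal B\le2K_3I_0$, and Eq.~\eqref{gr} follows.

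\subsection{Late-time behaviour}

Screening ends with the matter era. On its way from (M) to (S), $\pi$ crosses zero from below. At that instant $w_\phi=-1$, and $\pi'\ge0$ in Eq.~\eqref{pi} gives $w_{\rm eff}=-\Omega_\phi\le w_S$. The acceleration thus reaches or overshoots its final value at a finite time, even when (S) is a node.

Inside the sound horizon, the dark matter feels an effective gravitational constant $G_{\rm eff}/G=1+2Q^2/p_{,X}$ \cite{ATS}. At (S) this equals $1+6w_S^2/(\Omega_S+w_S)$ for every Lagrangian, or $22.6$ in both of our examples. The concern of Ref.~\cite{TNN} about strong coupling therefore still applies at late times.

\section{Conclusions}\label{sec:conc}

We have shown that the conformally coupled tachyon needs no uncoupled dark matter in order to pass from radiation, through a standard matter era, to accelerated scaling. The matter era comes from a hyperbolic saddle inside a singular point of the usual phase space. Its DE fraction obeys the explicit bound \eqref{bd}, and its linear growth is standard on all sub-Hubble scales.

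The late-time attractor is global. This holds with radiation, baryons and several coupled species, for variable slopes with finite limits, and for every admissible kinetic function satisfying Eq.~\eqref{hyp} when $\sigma<0$. For constant slopes, the early and late regimes are related by Eq.~\eqref{sum}, and all of the values allowed in Result~\ref{r3} are realised. A matter point and an accelerated scaling attractor are therefore compatible in a ghost-free, causal theory with constant coupling.

We do not claim a fit to observations. The time at which acceleration begins still depends on the initial value of the potential, and the fifth force becomes strong after the matter era. Whether current growth data allow such a late transition is a question for a numerical study.

\appendix

\section{Linear Stability Matrix}\label{app:lin}

In the coordinates $(\pi,q)$, the Jacobian of Eq.~\eqref{pl} at (S) has entries
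\begin{align*}
\mathcal M_{11}&=-\tfrac32(\Omega_S-w_S),&\mathcal M_{12}&=-\frac{\beta m}{2h}(\Omega_S-w_S),\\
\mathcal M_{21}&=\frac\beta h\Big(E_{,\pi\pi}-\frac{s^2}6\Big),&\mathcal M_{22}&=-\tfrac32(1-\Omega_S).
\end{align*}
Using Eq.~\eqref{S}, its eigenvalues $\mu$ satisfy
\begin{equation}
\mu^2+\tfrac32(1-w_S)\mu+\tfrac92c_S^2(1-\Omega_S)\frac{\Omega_S-w_S}{\Omega_S+w_S}=0,
\end{equation}
in agreement with Ref.~\cite{AQTW}. Both coefficients are positive, so (S) is a sink. The discriminant gives the condition for a node.

\section{Bifurcation}\label{app:bif}

At $\sigma=\sigma_*$ we have $\beta s_D=3$, and (D) has one negative and one zero eigenvalue. The linearisation of Eq.~\eqref{pl} is
\begin{equation}
\delta\pi'=\Big(\frac\lambda2-\beta\Big)\Big(\frac{3\,\delta\pi}\beta+\frac mh\Big).
\end{equation}
On the centre manifold, $\delta\pi=-\beta m/(3h)+O(m^2)$. Hence $\delta h=(x\,\delta\pi+m)/(6h)+O(m^2)=O(m^2)$, and
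\begin{equation}
m'=-\frac{\beta^2E_{,\pi\pi}}{3h^2}\,m^2+O(m^3).
\end{equation}
By the centre manifold theorem \cite{Perko}, (D) is asymptotically stable in $m\ge0$.

\section{Perturbation Equations}\label{app:per}

Take $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2$. The momentum constraint, the geodesic equation for particles of mass proportional to $e^{-\sigma\psi/2}$, and number conservation give
\begin{align}
\Phi'&=-\Phi+\tfrac32\big[\Omega_mv+(1+w_\phi)\Omega_\phi T\big],\\
v'&=\Phi-\tfrac32(1+w_{\rm eff})v-\tfrac12\sigma s(T-v),\\
\delta'&=3\Phi'-\kappa^2v .
\end{align}
Perturbing $x^2=-(\partial\psi)^2/V$, with $\delta x/x=c_s^2\,\delta\pi/\pi$ and $\delta\pi/\pi=\nu+\lambda sT/2$, gives
\begin{equation}
T'=\Phi-\Big[\tfrac32(1+w_{\rm eff})+\frac{x'}x\Big]T+c_s^2\Big(\nu+\frac{\lambda sT}2\Big).
\end{equation}

The field equation is
\begin{equation}
\nabla_\mu(\sqrt V\pi\,n^\mu)=\Sigma\equiv\tfrac12\lambda(\rho_\phi-p_\phi)+\tfrac12\sigma\rho_m,
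\end{equation}
where $n^\mu$ is the future-directed unit normal to the level sets of $\psi$, with $n_j=-\partial_jT/H$. Its perturbation is
\begin{equation}
\nu'=3\Phi'-\kappa^2T+\frac{\Sigma(\Phi-\nu)+\delta\Sigma}{uH^2},
\end{equation}
where
\begin{align}
\frac\Sigma{uH^2}={}&\frac3{2u}\big[\lambda(1-w_\phi)\Omega_\phi+\sigma\Omega_m\big],\\
\frac{\delta\Sigma}{uH^2}={}&\frac{3\sigma\Omega_m}{2u}\Big(\delta-\frac{\sigma sT}2\Big)-\frac{3\lambda^2s}{2u}(1-w_\phi)\Omega_\phi T\nonumber\\
&+\frac{\lambda s}2(1-c_s^2)\Big(\nu+\frac{\lambda sT}2\Big).
\end{align}
This system is closed, and the energy constraint only restricts its initial data. On the unstable orbit of (M), the quantities $s$, $\Omega_\phi$, $w_\phi\Omega_\phi$, $u-\sigma$, $c_s^2$ and $x'/x=c_s^2\pi'/\pi$ are all $O(y)$. Substituting $\delta=3\Phi+\kappa^2d$ and $\nu=3\Phi+\kappa^2f$ gives the equations used in the proof of Result~\ref{r4}.

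\end{document}
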